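\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\wH}{\widetilde H}
\newcommand{\wL}{\widehat\Lambda}

\title{The homology of the nerve of an Artin group is a quasi-isometry invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Artin groups, Quasi-isometries, Homology growth}
\subjclass[2020]{20F36, 20F65, 20J06, 55P42}

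\begin{document}

\begin{abstract}
We prove that quasi-isometric Artin groups satisfying the $K(\pi,1)$ conjecture have nerves with the same integral homology, up to the multiplicities of the cyclic summands. In the right-angled case the same holds for the stable homotopy type. This settles, for right-angled Artin groups, the problem of whether vanishing of mod $p$ homology growth and of torsion homology growth is preserved by quasi-isometries.
\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gro} and Pansu \cite{Pan} showed that vanishing of the $k$th $L^2$-Betti number is a quasi-isometry invariant of groups with a finite classifying space. For residually finite groups, L\"uck's approximation theorem \cite{Luck} turns this into a statement about the growth of rational Betti numbers in towers of finite covers. One is then led to ask whether the same is true for the growth of mod $p$ Betti numbers and of torsion. The argument of Gromov and Pansu takes place in Hilbert space and says nothing here, and as far as we know the problem is open; its analogue for orbit equivalence is raised in \cite{LLMSU}.

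The basic test case is the right-angled Artin group $A$ of a flag complex $L$, where these growth rates are known and do depend on the field. By work of Avramidi, Okun and Schreve \cite{AOS,OS}, for every field $\FF$ and every chain $(\Gamma_i)$ of finite index normal subgroups of $A$ with trivial intersection,
\begin{equation}\label{growth}
\lim_i\frac{\dim_\FF H_k(\Gamma_i;\FF)}{[A:\Gamma_i]}=\dim_\FF\wH_{k-1}(L;\FF),\qquad
\lim_i\frac{\log|\tors H_k(\Gamma_i;\ZZ)|}{[A:\Gamma_i]}=\log|\tors \wH_{k-1}(L;\ZZ)|.
\end{equation}
The question thus becomes how much of the homology of $L$ can be read off from the large scale geometry of $A$. This makes sense for any Artin group, with $L$ its nerve. Call two finitely generated abelian groups \emph{similar} if they have the same indecomposable direct summands, multiplicities being disregarded. We prove the following.

\begin{thm*}[See Theorem \ref{main}]
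Let $A_1$ and $A_2$ be Artin groups satisfying the $K(\pi,1)$ conjecture, with nerves $L_1$ and $L_2$. If $A_1$ and $A_2$ are quasi-isometric, then $\wH_k(L_1;\ZZ)$ and $\wH_k(L_2;\ZZ)$ are similar for every $k$.
\end{thm*}

The hypothesis holds, for instance, for Artin groups of spherical, affine or FC type and for two-dimensional ones \cite{Del,PS,CD}; right-angled Artin groups are of FC type. The multiplicities already change under passage to subgroups of finite index (Remark \ref{sharp}). In view of \eqref{growth} we obtain:

\begin{cor*}[See Corollary \ref{cor-growth}]
Among right-angled Artin groups, vanishing of homology growth in a given degree over a given field is a quasi-isometry invariant. So is vanishing of torsion homology growth in a given degree, and so are the homological finiteness properties of the Bestvina--Brady subgroup.
\end{cor*}

For right-angled groups the method also reaches beyond homology.

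\begin{thm*}[See Theorem \ref{stable}]
If the right-angled Artin groups of the flag complexes $L_1$ and $L_2$ are quasi-isometric, then the countably infinite wedges $\bigvee L_1$ and $\bigvee L_2$ are stably homotopy equivalent.
\end{thm*}

The part of the first theorem concerning infinite cyclic summands is known: it follows from the result of Gromov and Pansu and the computation of $L^2$-Betti numbers by Davis and Leary \cite{DL}. For right-angled Artin groups with finite outer automorphism group, the quasi-isometry type determines $L$ within that class \cite{BKS,Hua}. Abbott, Genevois and Mart\'inez-Pedroza \cite{AGM} proved, for connected defining graphs, that the homotopy type of the infinite wedge of a different complex, built from the joins in the graph, is a quasi-isometry invariant. The graded group $H^*(A;\ZZ A)$ is another invariant \cite{Ger}. It was computed by Jensen and Meier \cite{JM} in the right-angled case and by Davis and Okun \cite{DO} in general, but it mixes the cohomology of $L$ with that of the links of all its simplices.

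Our proof separates these contributions by keeping track of where a compactly supported cocycle is located. Modulo classes coming from smaller simplices, a class coming from the link of a non-empty simplex can be pushed off to infinity without increasing its diameter. A class coming from $L$ itself cannot, and this is detected by a leading term in a Novikov ring. The filtration we use is a cochain version of the one in \cite{JM,DO}, and the rescaling in Lemma \ref{rescale} is familiar from the right-angled case; see e.g.\ \cite{FHL}. We stress that we do not decide the problem for general residually finite groups, nor whether the word ``stably'' can be removed from the second theorem.

Section \ref{sec:anchored} introduces the quasi-isometry invariant we work with, and Section \ref{sec:salvetti} contains the necessary analysis of the Salvetti complex. The two theorems are proved in Sections \ref{sec:homology} and \ref{sec:stable}.

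\vspace{0.3cm}
\paragraph{\emph{Notation.}}
Coxeter systems have finite, non-empty generating sets. Cohomology has integral coefficients and tensor products are over $\ZZ$, unless we indicate otherwise. For an abelian group $M$ we write $M[n]$ for the subgroup of elements killed by $n$. The one-point compactification of a space $O$ is denoted $O^+$ and is based at infinity, and $\{V,Z\}$ is the group of stable homotopy classes of pointed maps from $V$ to $Z$.

\section{Quasi-isometries and anchored homomorphisms}\label{sec:anchored}

\begin{defi}
A \emph{located module} over a group $G$ is a right $\ZZ G$-module $H$ together with finitely generated subgroups $B_0\subseteq B_1\subseteq\cdots$ whose union is $H$.
\begin{itemize}
\item[(i)] A homomorphism of abelian groups $\pi\colon H\to Q$ is \emph{anchored} if, for every $\rho$ and every non-zero $q\in Q$, there are only finitely many $x\in G$ with $q\in\pi(B_\rho x)$.
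\item[(ii)] Let $H_1,H_2$ be located modules over $G_1,G_2$. A homomorphism of abelian groups $\theta\colon H_2\to H_1$ is \emph{controlled} if there is a finite-to-one map $\kappa\colon G_2\to G_1$ such that for every $\rho$ there is a $\rho'$ with $\theta(B_\rho x)\subseteq B_{\rho'}\kappa(x)$ for all $x\in G_2$.
\end{itemize}
\end{defi}

No equivariance is required of $\pi$ or $\theta$. Submodules are located by intersecting with the $B_\rho$, and controlled maps restrict to controlled maps between submodules. If $\pi$ is anchored and $\theta$ is controlled, then $\pi\theta$ is anchored.

Given a homomorphism $h\colon G\to\ZZ$, called the \emph{height}, and a commutative ring $R$, the \emph{Novikov ring} $\widehat{RG}$ consists of the formal sums $\sum_g r_gg$ whose support contains, for each $n$, only finitely many elements of height at most $n$.

\begin{lem}\label{basic}
Let $H$ be a located module over $G$.
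\begin{itemize}
\item[(i)] If $\pi\colon H\to Q$ is anchored, $u\in H$, and $\pi(ux)=q$ for infinitely many $x\in G$, then $q=0$.
\item[(ii)] For any prime $p$, every $G$-equivariant homomorphism $\pi\colon H\to\widehat{\FF_pG}$ is anchored.
\end{itemize}
\end{lem}

\begin{proof}
For (i), note that $u$ lies in some $B_\rho$. For (ii), given a non-zero $\nu\in\widehat{\FF_pG}$, let $m(\nu)$ be the set of elements of least height in its support. This set is finite and non-empty, and $m(\nu x)=m(\nu)x$. The group $\pi(B_\rho)$ is finitely generated and killed by $p$, hence finite. If $0\neq q\in\pi(B_\rho x)=\pi(B_\rho)x$, then $m(q)=m(\nu)x$ for one of the finitely many non-zero $\nu\in\pi(B_\rho)$. This leaves finitely many possibilities for $x$.
\end{proof}

Our examples arise as follows. Let $X$ be the universal cover of a finite classifying complex for $G$. Fix a left invariant word metric on $G$, choose one cell $e$ in each orbit, and say that $ge$ has \emph{position} $g$. Let $O_\rho\subseteq X$ be the complement of the largest subcomplex containing no cell whose position has length at most $\rho$. It is a finite union of open cells, so $O_\rho^+$ is a finite complex, and the open sets $O_\rho$ exhaust $X$. Let $E$ be one of the functors $\wH^k(-)$ or $\{-,Z\}$, with $Z$ a finite pointed complex, and put
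\[
E_c(X)=\colim_\rho E(O_\rho^+),
\]
the colimit being taken along the collapse maps. In the first case this is the compactly supported cohomology $H^k_c(X)$. The construction is contravariant for proper maps and invariant under proper homotopy. We let $G$ act on the right by $ux=x^*u$, and we let $B_\rho$ be the image of the finitely generated group $E(O_\rho^+)$. Then $E_c(X)$ is a located module, and $B_\rho x$ consists of the classes coming from $x^{-1}O_\rho$.

The next result is the usual proof that $H^*(G;\ZZ G)$ is a quasi-isometry invariant \cite{Ger}, with the supports recorded.

\begin{prop}\label{qi}
Let $X_1,X_2$ be the universal covers of finite classifying complexes for quasi-isometric groups $G_1,G_2$. There is a proper homotopy equivalence $F\colon X_1\to X_2$ such that $F^*\colon E_c(X_2)\to E_c(X_1)$ is a controlled isomorphism for each $E$ as above.
\end{prop}

\begin{proof}
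Let $f\colon G_1\to G_2$ be a quasi-isometry with quasi-inverse $\bar f$. Since $X_i$ is contractible and cocompact, for every $r$ there is an $r'$ with the following property: for any $g$, the cells with position within distance $r$ of $g$ lie in a subcomplex which is null-homotopic inside a subcomplex whose cells have position within distance $r'$ of $g$. By induction over the skeleta we therefore obtain a cellular map $F$ and a constant $c$ such that $F$ sends each cell of position $g$ into cells with position within distance $c$ of $f(g)$. In the same way $\bar f$ gives a map $\bar F$. The same induction, applied to $X_i\times[0,1]$, gives homotopies from $\bar FF$ and $F\bar F$ to the identities which move positions a bounded distance. All these maps are proper, so $F^*$ is an isomorphism.

If a cell of position $g$ meets $F^{-1}(yO_\rho)$, then the distance from $f(g)$ to $y$, and hence the distance from $g$ to $\bar f(y)$, is bounded in terms of $\rho$. Thus $F^{-1}(yO_\rho)\subseteq\bar f(y)O_{\rho'}$ with $\rho'$ independent of $y$. So $F^*$ is controlled, with $\kappa(x)=\bar f(x^{-1})^{-1}$.
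\end{proof}

\section{The Salvetti complex inside the Novikov ring}\label{sec:salvetti}

\subsection{Background on Artin groups}
Let $(W,S)$ be a Coxeter system with length function $\ell$ and Artin group $A$, and put $\Lambda=\ZZ A$. A subset $T\subseteq S$ is \emph{spherical} if it generates a finite subgroup $W_T$. We write $\cS$ for the set of spherical subsets, including the empty set. The \emph{nerve} $L$ is the simplicial complex whose simplices are the non-empty members of $\cS$. The height $h\colon A\to\ZZ$ sends each standard generator to $1$, and $\wL$ is the corresponding Novikov ring over $\ZZ$.

For $w\in W$, let $a_w\in A$ be the element spelled by a reduced word for $w$. For $U\subseteq T$ in $\cS$, let $W_T^U$ be the set of shortest representatives of the cosets $wW_U$ in $W_T$, and put
\[
d_{T,U}=\sum_{w\in W_T^U}(-1)^{\ell(w)}a_w,\qquad p_T=d_{T,\emptyset}.
\]
If $V\subseteq U\subseteq T$, each element of $W_T^V$ is uniquely a product of an element of $W_T^U$ and an element of $W_U^V$, and the lengths add. Hence $d_{T,U}d_{U,V}=d_{T,V}$. Order $S$, and for $T=U\sqcup\{s\}$ put $\epsilon(T,U)=(-1)^{\#\{t\in T\,:\,t<s\}}$. We use the following known facts.

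\begin{itemize}
\item[(a)] The Salvetti complex is a finite complex with fundamental group $A$ and one cell $e_T$ of dimension $|T|$ for each $T\in\cS$. In its universal cover $X$, with suitable lifts and orientations,
\[
\partial e_T=\sum_{s\in T}\epsilon(T,T\setminus s)\,d_{T,T\setminus s}\,e_{T\setminus s}
\]
\cite{Sal,DS}. The $K(\pi,1)$ conjecture for $A$ is the statement that $X$ is contractible.
\item[(b)] For non-empty $T\in\cS$, the Artin group $A_T$ of $(W_T,T)$ embeds in $A$ \cite{vdL}. It satisfies the $K(\pi,1)$ conjecture and has a central element $z_T$ of positive height \cite{Del}. Moreover, $H^j(A_T;\ZZ A_T)$ vanishes for $j\neq|T|$ and is torsion-free for $j=|T|$ \cite{Squ,Bes}.
\end{itemize}

\subsection{Rescaling the cochain complex}
Let $C$ be the complex of finitely supported cellular cochains on $X$. It is a free right $\Lambda$-module on elements $e^T$, where $e^Tg$ is the cochain dual to the cell $g^{-1}e_T$. By (a),
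\[
\delta(e^U\lambda)=\sum_{T=U\sqcup\{s\}\in\cS}\epsilon(T,U)\,e^Td_{T,U}\lambda .
\]
Let $K$ be the complex of free abelian groups with basis $[T]$, $T\in\cS$, where $[T]$ has degree $|T|$ and $\delta[U]=\sum\epsilon(T,U)[T]$. Then
\[
H^k(K)=\wH^{k-1}(L).
\]
For $U\in\cS$, let $K_U\subseteq K$ be the subcomplex spanned by the $[T]$ with $T\supseteq U$.

The element $p_T$ is $1$ plus terms of positive height, so it is invertible in $\wL$. Put $N_T=p_T^{-1}\Lambda\subseteq\wL$. From $p_T=d_{T,U}p_U$ we get $p_U^{-1}=p_T^{-1}d_{T,U}$. In particular $N_U\subseteq N_T$ whenever $U\subseteq T$.

\begin{lem}\label{rescale}
The map $e^T\lambda\mapsto[T]\otimes p_T^{-1}\lambda$ is an isomorphism of complexes of right $\Lambda$-modules from $C$ onto the subcomplex $\bigoplus_{T\in\cS}[T]\otimes N_T$ of $K\otimes\wL$.
\end{lem}

\begin{proof}
The map is clearly bijective, and it commutes with $\delta$ because $p_T^{-1}d_{T,U}=p_U^{-1}$.
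\end{proof}

From now on we make this identification. Put
\[
N_{<T}=\sum_{U\subsetneq T}N_U,\qquad M_T=N_T/N_{<T},
\]
so that $M_\emptyset=\Lambda$. Let $C(T)=\bigoplus_{V\subseteq T}[V]\otimes N_V$, regarded as a quotient complex of $C$.

\begin{lem}\label{local}
Let $T\in\cS$ be non-empty. The cohomology of $C(T)$ is concentrated in degree $|T|$, where it equals $M_T$, and $M_T$ is torsion-free. Moreover,
\[
p_T^{-1}(1-z_T^n)\lambda\in N_{<T}\qquad\text{for all } n\in\ZZ \text{ and } \lambda\in\Lambda .
\]
\end{lem}

\begin{proof}
Let $P$ be the cellular chain complex of the universal cover of the Salvetti complex of $A_T$. By (b) it is a finite free resolution of $\ZZ$, and by (a) we have
\[
C(T)\cong\operatorname{Hom}_{\ZZ A_T}(P,\ZZ A_T)\otimes_{\ZZ A_T}\Lambda .
\]
Since $\Lambda$ is free over $\ZZ A_T$, the first sentence follows from (b). As $z_T^n$ is central in $A_T$, multiplication by $z_T^n$ is a $\ZZ A_T$-linear chain map of $P$ lifting the identity of $\ZZ$, so it is homotopic to the identity. Passing to the dual complex, we see that $e^T(1-z_T^n)$ is a coboundary in $C(T)$. This says that $p_T^{-1}(1-z_T^n)\in N_{<T}$, and $N_{<T}$ is a right $\Lambda$-module.
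\end{proof}

\subsection{The filtration}
For $T\in\cS$, let $F_rN_T$ be the sum of the $N_U$ with $U\subseteq T$ and $|U|\leq r$, and put $F_{-1}N_T=0$. These submodules define a finite filtration of $C$ by subcomplexes $F_rC$.

\begin{lem}\label{graded}
For all $T\in\cS$ and $r\geq0$, the natural map
\[
\bigoplus_{U\subseteq T,\ |U|=r}M_U\longrightarrow F_rN_T/F_{r-1}N_T
\]
is an isomorphism.
\end{lem}

\begin{proof}
We use induction on $n=|T|$. For $r\geq n$ the claim holds by definition, so assume $r<n$. Let $C'$ be the quotient of $C(T)$ obtained by deleting its term of degree $n$. By the induction hypothesis,
\[
F_rC'/F_{r-1}C'\cong\bigoplus_{U\subseteq T,\ |U|=r}K'_U\otimes M_U ,
\]
where $K'_U$ has basis $[V]$, $U\subseteq V\subsetneq T$. The complex with basis $[V]$, $U\subseteq V\subseteq T$, is contractible since $U\neq T$. Hence $K_U'$ is homotopy equivalent to $\ZZ$ placed in degree $n-1$, generated by any $[V]$ of that degree.

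It follows, by induction on $r$, that $F_rC'$ has cohomology only in degree $n-1$ and that the sequences
\[
0\longrightarrow H^{n-1}(F_{r-1}C')\longrightarrow H^{n-1}(F_rC')\longrightarrow\bigoplus_{U\subseteq T,\ |U|=r}M_U\longrightarrow0
\]
are exact. In particular $H^{n-1}(F_rC')$ embeds in $H^{n-1}(C')=H^{n-1}(F_{n-1}C')$. The last differential of $C(T)$ induces a map $H^{n-1}(C')\to N_T$, which is injective by Lemma \ref{local}. It carries $H^{n-1}(F_rC')$ onto $F_rN_T$. The resulting isomorphism on successive quotients agrees with the natural map up to a sign on each summand.
\end{proof}

If $c\in K_U$ is a cocycle and $\nu\in N_U$, then $c\otimes\nu$ is a cocycle of $F_{|U|}C$. For fixed $\nu$ this defines a homomorphism from $H^k(K_U)$ to $H^k(F_{|U|}C)$, which we again write as $c\mapsto c\otimes\nu$.

\begin{prop}\label{filtration}
The groups $F_rH=H^k(F_rC)$ embed in $H=H^k_c(X)$, and
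\[
F_rH/F_{r-1}H\cong\bigoplus_{|U|=r}H^k(K_U)\otimes M_U .
\]
Under this isomorphism the class $c\otimes\nu$, with $c\in H^k(K_U)$ and $\nu\in N_U$, corresponds to $c\otimes(\nu+N_{<U})$.
\end{prop}

\begin{proof}
By Lemma \ref{graded} we have $F_rC/F_{r-1}C\cong\bigoplus_{|U|=r}K_U\otimes M_U$. Since the $M_U$ are torsion-free, the cohomology of this complex is $\bigoplus H^*(K_U)\otimes M_U$. The cocycles $c\otimes\nu$ show that $H^*(F_rC)$ maps onto it in every degree. The long exact sequences therefore break up into short ones.
\end{proof}

\section{From large scale geometry to the homology of the nerve}\label{sec:homology}

Fix an indecomposable cyclic group $J$. To each abelian group $M$ we attach subgroups $M^\flat\subseteq M^\sharp$ as follows:
\begin{align*}
M^\sharp&=M[p^m], & M^\flat&=M[p^{m-1}]+p\,M[p^{m+1}] &&\text{if }J=\ZZ/p^m,\\
M^\sharp&=M, & M^\flat&=\tors M+2M &&\text{if }J=\ZZ.
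\end{align*}
In the second case we put $p=2$. These subgroups have the following properties.
\begin{itemize}
\item[(i)] They are preserved by homomorphisms and commute with direct sums, and $M^\sharp/M^\flat$ is killed by $p$.
\item[(ii)] A finitely generated group $M$ has a direct summand isomorphic to $J$ if and only if $M^\sharp\neq M^\flat$.
\item[(iii)] If $P$ is torsion-free, then $(M\otimes P)^\sharp=M^\sharp\otimes P$.
\end{itemize}
Here (i) is clear, (ii) is checked on cyclic groups, and (iii) holds because $P$ is flat.

\begin{thm}\label{criterion}
Let $A$ be an Artin group satisfying the $K(\pi,1)$ conjecture, with nerve $L$, and let $H=H^k_c(X)$. The following are equivalent.
\begin{itemize}
\item[(1)] The group $\wH^{k-1}(L)$ has a direct summand isomorphic to $J$.
\item[(2)] There is a non-zero anchored homomorphism defined on $H^\sharp$ which vanishes on $H^\flat$.
\end{itemize}
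\end{thm}

\begin{proof}
Put $M=H^k(K)=\wH^{k-1}(L)$. Assume (1), and choose a non-zero homomorphism $\chi\colon M^\sharp\to\FF_p$ vanishing on $M^\flat$. For $g\in A$, taking the coefficient of $g$ is a chain map $K\otimes\wL\to K$. By Lemma \ref{rescale} it induces a homomorphism $s_g\colon H\to M$, and $s_g(ux)=s_{gx^{-1}}(u)$. For $u\in H^\sharp$ put
\[
\pi(u)=\sum_{g\in A}\chi(s_g(u))\,g .
\]
A cocycle representing $u$ involves finitely many elements of $\wL$, so $\pi(u)$ lies in $\widehat{\FF_pA}$. The map $\pi$ is equivariant, and hence anchored by Lemma \ref{basic}(ii). It vanishes on $H^\flat$ because $s_g(H^\flat)\subseteq M^\flat$. Finally, choose $c\in M^\sharp$ with $\chi(c)\neq0$. Then $c\otimes1\in H^\sharp$ and $s_1(c\otimes1)=c$, so $\pi\neq0$.

Now assume that (1) fails, so that $M^\sharp=M^\flat$, and let $\pi\colon H^\sharp\to Q$ be anchored and zero on $H^\flat$. We show by induction on $r$ that $\pi$ vanishes on $H^\sharp\cap F_rH$, the case $r=-1$ being trivial. By Proposition \ref{filtration} and (iii), the group $H^\sharp\cap F_rH$ is generated by $H^\sharp\cap F_{r-1}H$ together with the classes
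\[
c\otimes p_U^{-1}g,\qquad |U|=r,\quad c\in H^k(K_U)^\sharp,\quad g\in A .
\]
If $r=0$, then $c\in M^\flat$. The class $c\otimes g$ then lies in $H^\flat$ and is killed by $\pi$.

If $r\geq1$, put $u=c\otimes p_U^{-1}\in H^\sharp$. By Lemma \ref{local},
\[
ug-uz_U^ng=c\otimes p_U^{-1}(1-z_U^n)g\in H^\sharp\cap F_{r-1}H\qquad(n\in\ZZ).
\]
By the induction hypothesis, $\pi(uz_U^ng)=\pi(ug)$ for all $n$. The elements $z_U^ng$ are distinct, so Lemma \ref{basic}(i) gives $\pi(ug)=0$. This completes the induction, and therefore $\pi=0$.
\end{proof}

\begin{thm}\label{main}
Let $A_1$ and $A_2$ be quasi-isometric Artin groups satisfying the $K(\pi,1)$ conjecture, with nerves $L_1$ and $L_2$. Then $\wH_k(L_1;\ZZ)$ and $\wH_k(L_2;\ZZ)$ are similar for every $k$.
\end{thm}

\begin{proof}
Proposition \ref{qi} provides a controlled isomorphism $\theta\colon H^k_c(X_2)\to H^k_c(X_1)$. Like any isomorphism of abelian groups, it matches up the subgroups marked $\sharp$ and those marked $\flat$. If $\pi$ is as in Theorem \ref{criterion}(2) for $A_1$, then so is $\pi\theta$ for $A_2$. Hence every indecomposable summand of $\wH^{k-1}(L_1)$ occurs in $\wH^{k-1}(L_2)$, and the converse holds by symmetry. The statement for homology follows from the universal coefficient theorem.
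\end{proof}

\begin{cor}\label{cor-growth}
Let $A_1$ and $A_2$ be quasi-isometric right-angled Artin groups, and fix $k\geq0$.
\begin{itemize}
\item[(i)] For every field $\FF$, the $\FF$-homology growth in degree $k$ vanishes for $A_1$ if and only if it vanishes for $A_2$.
\item[(ii)] The torsion homology growth in degree $k$ vanishes for $A_1$ if and only if it vanishes for $A_2$.
\item[(iii)] For every non-zero commutative ring $R$, the kernel of the height $A_1\to\ZZ$ is of type $FP_k(R)$ if and only if the kernel of the height $A_2\to\ZZ$ is.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{main} and the universal coefficient theorem, $\wH_i(L_1;R)$ vanishes if and only if $\wH_i(L_2;R)$ does, for any $i$ and any $R$. Also $\wH_i(L_1;\ZZ)$ is torsion-free if and only if $\wH_i(L_2;\ZZ)$ is. Parts (i) and (ii) now follow from \eqref{growth}. Part (iii) follows from the theorem of Bestvina and Brady \cite{BB} that the kernel of the height is of type $FP_k(R)$ exactly when $\wH_i(L;R)=0$ for all $i<k$.
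\end{proof}

\begin{rem}\label{sharp}
The multiplicities in Theorem \ref{main} cannot be recovered. Let $A$ be right-angled, let $s\in S$, and map $A$ onto $\ZZ/n$ by sending $s$ to $1$ and the other generators to $0$. The kernel is the right-angled Artin group whose nerve consists of $n$ copies of $L$ glued along the star of $s$; see \cite{BKS}. This nerve is homotopy equivalent to a wedge of $n$ copies of $L$.
\end{rem}

\section{Improving the invariant in the right-angled case}\label{sec:stable}

Let $A$ be right-angled, so that $L$ is a flag complex and $X$ is the usual cube complex. For $U\subseteq T$ in $\cS$ we then have $A_T\cong\ZZ^T$ and $d_{T,U}=\prod_{s\in T\setminus U}(1-s)$. The constructions of the previous section are induced by actual maps of spaces, which we now describe.

Each $g\in A$ and $T\in\cS$ determine a flat $\RR^T\to X$ with origin at the vertex $g$. For $y\in\RR^S$ with support in $\cS$ we write $g\cdot y$ for the corresponding point of $X$. Put
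\[
Y=\{y\in[0,\infty)^S:\operatorname{supp}y\in\cS\},\qquad Y_U=\{y\in Y: y_s>0\text{ for all }s\in U\}.
\]
Then $Y$ is the open cone on $L$, so $Y^+$ is the suspension of $L$. For $g\in A$ we have the proper map
\[
\sigma_g\colon Y\to X,\qquad y\mapsto g\cdot y .
\]
For $U\in\cS$, the open star of the cube $ge_U$ is
\[
O_{g,U}=\{g\cdot y:\ y_s\in(0,1)\text{ for }s\in U,\ y_s\in(-1,1)\text{ for }s\notin U\},
\]
and it admits the proper folding map
\[
f_{g,U}\colon O_{g,U}\to Y_U,\qquad g\cdot y\mapsto\Bigl(\frac{|y_s|}{1-|y_s|}\Bigr)_{s\in S}.
\]
Fix a finite pointed complex $Z$ and let $E=\{-,Z\}$. Every $c\in E(Y_U^+)$ gives classes
\[
f_{g,U}^*c=(f_{1,U}^*c)g^{-1}\in E_c(X).
\]

\begin{lem}\label{folding}
With this notation the following hold.
\begin{itemize}
\item[(i)] The classes $f_{g,U}^*c$ generate $E_c(X)$.
\item[(ii)] If $s\in U$ and $q\colon Y_{U\setminus s}^+\to Y_U^+$ is the collapse map, then $f_{g,U}^*c-f_{gs^{-1},U}^*c=f_{g,U\setminus s}^*q^*c$.
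\item[(iii)] For $c\in E(Y^+)$ we have $\sigma_1^*f_{1,\emptyset}^*c=c$.
\end{itemize}
\end{lem}

\begin{proof}
The reduced cellular cochain complex of $Y_U^+$ has one generator for each $T\in\cS$ containing $U$. The map $f_{g,U}$ sends each open cube homeomorphically onto an open cell, reversing the orientation once for each negative coordinate. Up to sign, it therefore pulls the generator belonging to $T$ back to
\[
e^T\prod_{s\in T\setminus U}(1-s)\,g^{-1}=e^Td_{T,U}\,g^{-1},
\]
which in the notation of Lemma \ref{rescale} is $[T]\otimes p_U^{-1}g^{-1}$. Since $M_U\cong\Lambda/\sum_{s\in U}(1-s)\Lambda=\ZZ[A_U\backslash A]$, Lemma \ref{graded} shows that these cochains form a $\ZZ$-basis of $C$ when $U\subseteq T$ run through $\cS$ and $g$ runs through representatives of $A/A_U$.

Write $D$ for the Spanier--Whitehead dual, and let $\DD$ be the homotopy colimit of the spectra $D(O_\rho^+)$. Then $H_{-k}(\DD)=H^k_c(X)$ and $\pi_0(\DD\wedge Z)=E_c(X)$. By the previous paragraph, the map
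\[
\bigvee_{U\in\cS}\ \bigvee_{g\in A/A_U}D(Y_U^+)\longrightarrow\DD
\]
induced by the folding maps is an isomorphism on homology. Both spectra are bounded below, so it is an equivalence. Smashing with $Z$ and applying $\pi_0$ proves (i).

For (ii), note that the preimage of $Y_U$ under $f_{g,U\setminus s}$ is the disjoint union of $O_{g,U}$ and $O_{gs^{-1},U}$. On the first set the map is $f_{g,U}$. On the second it is $f_{gs^{-1},U}$ followed by the involution $y_s\mapsto1/y_s$ of $Y_U$. The $s$-coordinate splits off a smash factor $S^1$ from $Y_U^+$, on which this involution has degree $-1$. This gives (ii).

Finally, the self-map of $Y^+$ induced by $f_{1,\emptyset}\sigma_1$ is given in each coordinate by one and the same monotone self-map of $[0,\infty]$ fixing both endpoints. It is therefore homotopic to the identity, which proves (iii).
\end{proof}

\begin{thm}\label{stable}
Suppose that the right-angled Artin groups $A_1$ and $A_2$, with nerves $L_1$ and $L_2$, are quasi-isometric. Then each of the spectra $\Sigma^\infty L_1$ and $\Sigma^\infty L_2$ is a retract of a finite wedge of copies of the other. Consequently, the countably infinite wedges $\bigvee L_1$ and $\bigvee L_2$ are stably homotopy equivalent.
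\end{thm}

\begin{proof}
Let $Z_i$ be the space $Y^+$ associated with $L_i$, and let $E=\{-,Z_1\}$. For a finite pointed complex $V$, let $I(V)\subseteq E(V)$ be the subgroup generated by the stable maps that factor through $Z_2$. These subgroups are natural in $V$. They therefore define subgroups $I_c(X_i)\subseteq E_c(X_i)$, which are preserved by proper maps. We claim that $I(Z_1)=E(Z_1)$.

Suppose not. As $E(Z_1)$ is finitely generated, there are a prime $p$ and a non-zero homomorphism $\chi\colon E(Z_1)\to\FF_p$ vanishing on $I(Z_1)$. For $u\in E_c(X_1)$ put
\[
\pi(u)=\sum_{g\in A_1}\chi(\sigma_{g^{-1}}^*u)\,g .
\]
If $u$ comes from $O_\rho$, the coefficient of $g$ vanishes unless the image of $\sigma_{g^{-1}}$ meets $O_\rho$. In that case $g$ is the product of a positive word in the generators and an element of a finite set depending only on $\rho$. There are finitely many positive words of each height, so $\pi(u)\in\widehat{\FF_pA_1}$. The map $\pi$ is equivariant, and hence anchored by Lemma \ref{basic}(ii). It vanishes on $I_c(X_1)$, and it is non-zero by Lemma \ref{folding}(iii). Composing it with the isomorphism from Proposition \ref{qi}, we get a non-zero anchored homomorphism $\pi'$ on $E_c(X_2)$ which vanishes on $I_c(X_2)$.

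We show by induction on $|U|$ that $\pi'$ kills all the classes $f_{g,U}^*c$ in $E_c(X_2)$. If $U=\emptyset$, then $f_{g,U}^*c$ factors through $Z_2$ and so lies in $I_c(X_2)$. Otherwise choose $s\in U$. By Lemma \ref{folding}(ii) and the induction hypothesis, $\pi'$ takes the same value on all the classes
\[
f_{gs^{-n},U}^*c=(f_{1,U}^*c)\,s^ng^{-1},\qquad n\in\ZZ .
\]
This value is zero by Lemma \ref{basic}(i). Lemma \ref{folding}(i) now gives $\pi'=0$, a contradiction. This proves the claim.

Thus the identity of $Z_1$ is stably a finite sum of maps factoring through $Z_2$. Desuspending once, we see that $\Sigma^\infty L_1$ is a retract of a finite wedge of copies of $\Sigma^\infty L_2$. The same holds with the indices interchanged.

Let $P_i$ be a countably infinite wedge of copies of $\Sigma^\infty L_i$. Retracts of spectra are wedge summands, so $P_2\simeq P_1\vee R$ for some spectrum $R$. Since $P_1\simeq P_1\vee P_1$, we get $P_2\simeq P_1\vee P_2$. By symmetry $P_1\simeq P_1\vee P_2$, and hence $P_1\simeq P_2$.
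\end{proof}

\begin{rem}
Theorem \ref{stable} detects more than homology. For example, a Steenrod operation vanishes on $\wH^k(L_1;\FF_p)$ if and only if it vanishes on $\wH^k(L_2;\FF_p)$. So no right-angled Artin group whose nerve triangulates $\mathbb{CP}^2$ is quasi-isometric to one whose nerve is homotopy equivalent to $S^2\vee S^4$.
\end{rem}

\end{document}
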